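\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts, amsmath, amssymb, latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\demo}{{\it Proof. }}
\def\qed{\hfill$\Box$\par\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\ov}{\operatorname{ov}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{\Large Uniform conjugators in hyperbolic groups:\\ bounds independent of the elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\ba$ and $\ba_*$ be two $n$-tuples in a group $H$, possibly with torsion, whose Cayley graph over a finite set $S$ is $\delta$-hyperbolic. Suppose that $W(\ba)$ and $W(\ba_*)$ are conjugate for all words $W$ of length at most $(2\sharp S)^{C(\delta+1)}$, where $C$ is an absolute constant. We prove that they are then conjugate for all words. Moreover, the tuples have a uniform conjugator if $H$ is torsion-free, or if $\langle\ba\rangle$ is non-elementary and normalizes no nontrivial finite subgroup. The bound depends neither on $n$ nor on the tuples, and in the class of all hyperbolic groups it is optimal up to the value of $C$.

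For torsion-free $H$ we also find the least number of words that have to be tested: $n$ fixed words suffice, and $n-1$ do not. A single word suffices for tuples generating non-cyclic subgroups.
\end{abstract}

\section{Introduction}

Let $\ba=(a_1,\ldots,a_n)$ and $\ba_*=(a_{1*},\ldots,a_{n*})$ be tuples of elements of a group $G$. A \emph{uniform conjugator} for them is an element $t\in G$ with $a_{i*}=t^{-1}a_it$ for all $i$. We say that a word $W$ in $n$ variables \emph{separates} the tuples if $W(\ba)$ and $W(\ba_*)$ are not conjugate in $G$.

No word separates tuples having a uniform conjugator. The converse fails in some finite groups, which have non-inner automorphisms preserving all conjugacy classes (see~\cite{Bur}), and therefore also in their direct products with free groups. For torsion-free hyperbolic groups the converse holds, and O.~Bogopolski and E.~Ventura~\cite[Theorem 1.2]{BV} proved an effective version of it: it is enough to test words of length up to a computable function of the hyperbolicity constant, the number of generators, and $\sum_i|a_i|$.

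Our main result removes the dependence on the tuple, makes the bound explicit, and allows torsion.

\begin{thm}\label{main}
There is an absolute constant $C$ with the following property. Let $H$ be a group which is $\delta$-hyperbolic for a finite nonempty generating set $S$, let $\ba,\ba_*\in H^n$, and put $A=\langle a_1,\ldots,a_n\rangle$. Suppose that no word of length at most
 $$
(2\sharp S)^{C(\delta+1)}
 $$
separates $\ba$ and $\ba_*$. Then:
\begin{itemize}
\item[(i)] no word separates $\ba$ and $\ba_*$;
\item[(ii)] if $A$ is not virtually cyclic, there are $t\in H$ and a finite subgroup $Z\le H$, normalized by $A$, such that $ta_{i*}t^{-1}\in a_iZ$ for all $i$;
\item[(iii)] there is a uniform conjugator if $H$ is torsion-free, and also if $A$ is not virtually cyclic and normalizes no nontrivial finite subgroup.
\end{itemize}
\end{thm}

By the examples above, (iii) needs some hypothesis on finite subgroups. The next theorem shows that the bound in Theorem~\ref{main} is optimal up to the value of $C$, and that even without torsion it cannot be replaced by a function of $\delta$ alone.

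\begin{thm}\label{lower}
There are constants $c,\delta_0,s_0>0$ such that the following holds for all $\delta\ge\delta_0$ and $s\ge s_0$.
\begin{itemize}
\item[(a)] Some group, $\delta$-hyperbolic for a set of at most $s$ generators, contains two pairs which are separated by some word, but by no word of length at most $s^{c\delta}$.
\item[(b)] Some torsion-free group, $\delta_0$-hyperbolic for a set of at most $s$ generators, contains two pairs which have no uniform conjugator and are separated by no word of length at most $c\log s$.
\end{itemize}
\end{thm}

One can also ask how many words have to be tested. In the torsion-free case we give the exact answer.

\begin{thm}\label{words}
Let $H\neq1$ be torsion-free and $\delta$-hyperbolic for a finite generating set $S$, and let $n\ge2$. There are words $W_0,W_1,\ldots,W_n$ in $n$ variables, depending only on $n$, $\delta$ and $\sharp S$, such that for all $\ba,\ba_*\in H^n$:
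\begin{itemize}
\item[(a)] $W_0(\ba)=1$ if and only if $\langle\ba\rangle$ is cyclic; and if $\langle\ba\rangle$ is not cyclic, there is a uniform conjugator if and only if $W_0$ does not separate $\ba$ and $\ba_*$;
\item[(b)] there is a uniform conjugator if and only if none of $W_1,\ldots,W_n$ separates $\ba$ and $\ba_*$.
\end{itemize}
No set of fewer than $n$ words has property {\rm(b)}.
\end{thm}

The exponential lower bound in Theorem~\ref{lower} really needs torsion, as we show next. We write $\mathcal B(r)$ for the ball of radius $r$ around $1$ in $H$, and put $\kappa=(\delta+1)\log_2(2\sharp S)$, so that the bound in Theorem~\ref{main} is $2^{C\kappa}$.

\begin{thm}\label{tf}
For torsion-free $H$ the following holds, with an absolute constant $C$.
\begin{itemize}
\item[(a)] If the set $\{W(\ba):|W|\le\ell\}$ cannot be conjugated into $\mathcal B(C(\delta+1))$, then the bound in Theorem~\ref{main} can be replaced by $C\ell\kappa$.
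\item[(b)] For arbitrary tuples it can be replaced by a function of $\kappa$ of the form $2^{o(\kappa)}$.
\item[(c)] An endomorphism of $H$ which sends each element of $\mathcal B(C(\delta+1)\kappa)$ to a conjugate of itself is inner.
\end{itemize}
\end{thm}

We do not determine the optimal length within the class of torsion-free groups: for bounded $\delta$ we only place it between a multiple of $\kappa$ and $2^{o(\kappa)}$. A universal lower bound, greater than $1$, for the growth rates of non-cyclic subgroups would reduce the upper bound to $O(\kappa^2)$, by (a). As far as we know, the existence of such a bound is open (compare the introduction of~\cite{BF}).

Our argument applies beyond hyperbolic groups.

\begin{thm}\label{acyl}
Let $G$ act acylindrically on a hyperbolic geodesic space. There is a constant $L$, depending only on the action, with the following property. If $\ba,\ba_*\in G^n$, some word of length at most $\ell$ in $\ba$ is loxodromic, and no word of length at most $L\ell$ separates $\ba$ and $\ba_*$, then {\rm(i)--(iii)} of Theorem~\ref{main} hold in $G$.
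\end{thm}

For instance, by~\cite{Bow} and~\cite{Man}, in a mapping class group a bound depending only on the surface works for all tuples such that $\langle\ba\rangle$ contains a pseudo-Anosov element.

Let us compare this with earlier work. When all words are tested, conclusions like (ii) and (iii) are due to A.~Minasyan and D.~Osin~\cite{MO} for relatively hyperbolic groups, and to Y.~Antol\'in, A.~Minasyan and A.~Sisto~\cite{AMS} for acylindrically hyperbolic groups. They even treat commensurability in place of conjugacy; what is new here is the bound. For free groups, Theorem~\ref{words}(a) is the theorem of S.V.~Ivanov~\cite{Iv} and D.~Lee~\cite{Lee} on C-test words. Bogopolski~\cite{Bog} constructed test words in acylindrically hyperbolic groups, but those depend on the tuple. Theorem~\ref{tf}(c) is an explicit form of~\cite[Theorem 1.1]{BV}.

Like these authors, we use products of long powers. The closest uniform statement about such products that we know is due to O.~Kharlampovich and R.~Sklinos~\cite{KS}, building on work of Casals-Ruiz, Garreta and de la Nuez Gonz\'alez on trees. They find finitely many words, one of which gives a small cancellation element on any non-commuting pair in a given torsion-free hyperbolic group. Our Lemma~\ref{nf} is a variant of their alignment argument, for two different products and with torsion allowed. The independence from the tuple rests on an inequality of E.~Breuillard and K.~Fujiwara~\cite{BF}.

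Section~2 contains the geometric tools. In Section~3 we prove the main theorem for tuples containing an element of large norm, and in Section~4 we deduce Theorems~\ref{main}, \ref{tf} and~\ref{acyl}. The words of Theorem~\ref{words} are constructed in Section~5, and the examples of Theorem~\ref{lower} in Section~6.

\section{Hyperbolic preliminaries}

We write $O(t)$ for a quantity whose absolute value is at most an absolute constant times $t$. A hypothesis $s\gg t$ means that $s/t$ exceeds a suitable absolute constant. Throughout, $F$ is the free group on $x_1,\ldots,x_n$, and $\varphi,\psi$ are the homomorphisms given by $\varphi(x_i)=a_i$ and $\psi(x_i)=a_{i*}$. We call $\varphi$ \emph{cyclic} if its image is cyclic. Note that $\psi$ can be composed with an inner automorphism without affecting any of our statements.

\subsection{Hyperbolic spaces}

Let $(\X,d)$ be a geodesic space, rescaled so that its triangles are $1$-thin, and let $G$ act on it by isometries. A \emph{line} is a map $\alpha\colon\R\to\X$ with $d(\alpha(s),\alpha(t))=|s-t|+O(1)$. The constant is fixed so that any two points of $\partial\X$ are joined by a line. Two lines with the same ordered endpoints are $O(1)$-close after a shift of the parameter.

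The \emph{norm} of $g\in G$ is $\|g\|=\lim_k d(P,g^kP)/k$; it does not depend on $P\in\X$ and is a conjugacy invariant. If $\|g\|>0$, then $g$ is \emph{loxodromic}, and an \emph{axis} of $g$ is a line from its repelling point $g^-$ to its attracting point $g^+$. The \emph{overlap} $\ov(\alpha,\beta)$ of two lines is the diameter of the coarse nearest point projection of $\beta$ to $\alpha$; it is symmetric up to $O(1)$. We use the following standard facts (see~\cite{CDP} and~\cite[Chapter III.H]{BrH}).

\begin{itemize}
\item[(P1)] If $\gamma$ is an axis of $g$, then $d(g^k\gamma(t),\gamma(t+k\|g\|))=O(1)$ for all $k\in\Z$ and $t\in\R$. If $\|g\|\ge1$, then $d(P,\gamma)=O(d(P,gP))$ for all $P\in\X$.

\item[(P2)] Projection to a line increases distances by at most $O(1)$. If two lines have $D$-close subsegments of length $T$, their overlap is at least $T-O(D+1)$. Conversely, if $1\ll T\le\ov(\alpha,\beta)$, then, after shifting parameters and possibly reversing $\beta$, we have $d(\alpha(t),\beta(t))=O(1)$ for $0\le t\le T$. If $T=\ov(\alpha,\beta)$, the lines branch at $T$: a point whose projection to one of them has parameter $t$ with $t-T\gg1$ projects to the other one at parameter $T+O(1)$.

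\item[(P3)] Let $D\ge1$, and let $(P_i)_{i\in\Z}$ be points with Gromov products $(P_{i-1}\cdot P_{i+1})_{P_i}\le D$ and with $d(P_i,P_{i+1})\gg D$. Then there are a line $\beta$ and an increasing sequence $(s_i)$ with $d(P_i,\beta(s_i))=O(D)$.

\item[(P4)] Let $g,h$ have axes $\alpha,\beta$, and let $D\ge1$. If $\ov(\alpha,\beta)\le D$ and $\|g\|,\|h\|\gg D$, then $\|gh\|\ge\|g\|+\|h\|+2d(\alpha,\beta)-O(D)$.
\end{itemize}

\begin{thm}\label{bochi} (see Theorem 1.4 in~\cite{BF}).
For every finite set $\mathcal A\subseteq G$ there is a point $P\in\X$ such that
 $$
\max_{a\in\mathcal A}d(P,aP)\le\max\{\|g\|:g\in\mathcal A\cup\mathcal A^2\}+O(1).
 $$
\end{thm}

\begin{defn}{\rm
Let $\mu(\varphi)$ be the maximum of $1$ and the numbers $\|\varphi(w)\|$ with $|w|\le2$. A word $v$ is \emph{dominant} for $\varphi$ if $\|\varphi(v)\|\ge\mu(\varphi)$.
}\end{defn}

\begin{lem}\label{base}
If $v$ is dominant for $\varphi$, then every axis of $\varphi(v)$ contains a point $o$ such that $d(o,\varphi(w)o)=O(|v|\,|w|\,\mu(\varphi))$ for all $w\in F$.
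\end{lem}

\demo By Theorem~\ref{bochi}, there is a point $P$ with $d(P,\varphi(w)P)=O(|w|\mu(\varphi))$ for all $w$. By (P1), it lies at distance $O(|v|\mu(\varphi))$ from the axis. \qed

\subsection{Acylindrical actions}

We fix an absolute constant $\varepsilon\ge2$, large compared with the finitely many constants $O(1)$ below with which it is compared. None of these depends on $\varepsilon$.

Let $K\ge2$ be an integer. The action is \emph{$K$-acylindrical} if, for any two points at distance at least $K$, at most $K$ elements of $G$ move both points by at most $\varepsilon$. Every acylindrical action is $K$-acylindrical for some $K$. For such actions in general we use only acylindricity itself and this constant. We call an action \emph{$K$-proper} if, in addition, every single point is moved by at most $\varepsilon$ by at most $K$ elements. From now on, the action of $G$ is acylindrical and $K$-acylindrical.

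For a loxodromic $g$ with axis $\gamma$, let $E=E(g)$ be the stabilizer of $\{g^-,g^+\}$, and let $E^+$ be the subgroup fixing both points. The group $E$ is virtually cyclic~\cite[Lemma 6.5]{DGO}. Hence there is a homomorphism $\tau\colon E^+\to\R$, with finite kernel $Q$ and infinite cyclic image, such that
 $$
d(e\gamma(t),\gamma(t+\tau(e)))=O(1)\qquad(e\in E^+,\ t\in\R).
 $$
In particular, $\sharp Q\le K$ and $|\tau(e)|=\|e\|$. A loxodromic $h\in E$ satisfies $E(h)=E$, so $E^+\cap bE^+b^{-1}\subseteq Q$ for $b\notin E$.

\begin{lem}\label{central}
There is a positive integer $N\le K^2$ such that the $N$-th powers of the elements of $E^+$ form an infinite cyclic group $\langle c\rangle$. The element $c$ is central in $E^+$ and is inverted by the elements of $E\setminus E^+$, and $[E:\langle c^2\rangle]\le4K^3$. If $G$ is torsion-free, then $E=E^+$ is cyclic and we can take $N=1$.
\end{lem}

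\demo Write $E^+=Q\rtimes\langle r\rangle$, and let $m$ be the order of the automorphism of $Q$ induced by $r$. The order of an automorphism of a finite group is at most the order of the group~\cite{Hor}, so $m\le K$. Put $N=m\,\sharp Q$ and $c=r^N$. Since $r^m$ is central in $E^+$, we have $(qr^j)^N=c^j$ for all $q\in Q$. Conjugation by an element of $E\setminus E^+$ preserves the set of $N$-th powers and changes the sign of $\tau$, so it inverts $c$. The remaining assertions are clear. \qed

The first part of the next lemma is a well-known commutator argument.

\begin{lem}\label{overlap}
Let $g,h$ be loxodromic elements with axes $\alpha,\beta$ and $E(g)\ne E(h)$. Put $\lambda=\max\{\|g\|,\|h\|,1\}$.
\begin{itemize}
\item[(a)] We have $\ov(\alpha,\beta)=O(K\lambda)$.
\item[(b)] If the action is $K$-proper and $\|g\|=\|h\|\ge\varepsilon/2$, then $\ov(\alpha,\beta)=O(\lambda\log K)$.
\end{itemize}
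\end{lem}

\demo Inverting $h$ if necessary, suppose that $\alpha(t)$ and $\beta(t)$ are $O(1)$-close for $0\le t\le T$.

(a) By (P1), the commutators $g^{-i}h^{-1}g^ih$, $0\le i\le K$, move $\alpha(t)$ by $O(1)$ whenever $0\le t\le T-(K+1)\lambda$. If $T\gg K\lambda$, two of them coincide. Then $h$ commutes with a nontrivial power of $g$, so $E(h)=E(g)$, a contradiction.

(b) Let $T=\ov(\alpha,\beta)$, which is finite by (a); we may assume $T\gg\lambda$. Let $U_\alpha$ be the set of points whose projection to $\alpha$ has parameter at least $T+\lambda/2$, and define $U_\beta$ in the same way. By (P1) and (P2) these sets are disjoint, $g$ maps their union into $U_\alpha$, and $h$ maps it into $U_\beta$. So the $2^j$ positive words of length $j$ in $g,h$ are distinct elements.

Let $j$ satisfy $T\gg j\lambda$. Each such word sends $\alpha(0)$ and $\alpha(T/2)$ to within $O(j)$ of $\alpha(j\lambda)$ and $\alpha(T/2+j\lambda)$, respectively. Since quadrilaterals are thin, it sends $\alpha(T/4)$ to within $O(1)$ of a point $\alpha(t)$ with $t=T/4+j\lambda+O(j)$. These images are covered by $O(j)$ balls of radius $O(1)$, and each ball accounts for at most $K$ words. Thus $2^j=O(jK)$, that is, $j=O(\log K)$. Taking $j$ proportional to $T/\lambda$ gives the result. \qed

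\subsection{Products of long powers}

Keep $g$, $\gamma$, $E$ and $\tau$ as above, and let $o=\gamma(0)$. Let $D\ge1$ be such that $\ov(\gamma,b\gamma)\le D$ for all $b\notin E$.

\begin{defn}{\rm
A product $u=p_1b_1\cdots p_kb_k$, $k\ge1$, is \emph{$D$-reduced} if, for all $i$,
 $$
p_i\in E^+,\qquad \tau(p_i)\gg D,\qquad b_i\notin E,\qquad d(o,b_io)\le D.
 $$
The indices of $p_i$ and $b_i$ are read modulo $k$.
}\end{defn}

\begin{lem}\label{nf}
Let $u=p_1b_1\cdots p_kb_k$ be $D$-reduced.
\begin{itemize}
\item[(a)] The element $u$ is loxodromic and $\|u\|=\sum_i\tau(p_i)+O(kD)$. Its axis $\beta$ is divided into consecutive segments of lengths $\tau(p_i)+O(D)$, $i\in\Z$, each of which is $O(D)$-close to a positively oriented segment of a translate of $\gamma$.
\item[(b)] We have $\sup_{h\in G}\ov(\beta,h\gamma)=\max_i\tau(p_i)+O(D)$. In particular, $u\notin E$.
\item[(c)] If a $D$-reduced product $u'=p'_1b'_1\cdots p'_lb'_l$ is conjugate to $u$, then $l=k$, and there are $\sigma\in\Z$ and $e_i\in E^+$, with $e_{i+k}=e_i$, such that for all $i$
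 $$
\tau(p'_i)=\tau(p_{i+\sigma})+O(D),\qquad p'_ib'_i=e_i^{-1}p_{i+\sigma}b_{i+\sigma}e_{i+1}.
 $$
\end{itemize}
\end{lem}

\demo (a) Define $u_i$, $i\in\Z$, by $u_1=1$ and $u_{i+1}=u_ip_ib_i$, so that $u_{i+k}=uu_i$. Put $P_i=u_io$. The segment $[P_i,P_{i+1}]$ is $O(D)$-close to $u_i\gamma([0,\tau(p_i)])$. Since $u_iE\neq u_{i+1}E$, the lines $u_i\gamma$ and $u_{i+1}\gamma$ have overlap at most $D$. So (P2) gives $(P_i\cdot P_{i+2})_{P_{i+1}}=O(D)$. Let $\beta$ and $s_i$ be given by (P3). As $uP_i=P_{i+k}$, the element $u$ is loxodromic with axis $\beta$, and by (P1) we may take $s_{i+k}=s_i+\|u\|$. The intervals $I_i=[s_i,s_{i+1}]$ have lengths $\tau(p_i)+O(D)$, and $\beta(I_i)$ is $O(D)$-close to $u_i\gamma([0,\tau(p_i)])$. This proves (a).

By (P2), there is an absolute constant $C_1$ with the following property.
\begin{itemize}
\item[$(*)$] If $h\gamma$ follows $\beta$, within the distance $O(D)$ just obtained, along a subinterval of $I_i$ of length $C_1D$, then $hE=u_iE$. If it does so in the positive direction, then $u_i^{-1}h\in E^+$.
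\end{itemize}
In particular, for a given $h$ this cannot happen for two consecutive values of $i$. The constant in the condition $\tau(p_i)\gg D$ is chosen so that all $I_i$ are longer than $10C_1D$.

(b) The lower bound follows from (a). By $(*)$, an interval along which $h\gamma$ follows $\beta$ lies in the $C_1D$-neighborhood of some $I_i$, which gives the upper bound. If $u$ were in $E$, then $\ov(\beta,\gamma)$ would be infinite.

(c) Let $u=tu't^{-1}$. Applying (a) to $u'$ and translating by $t$, we get a second division of $\beta$, into intervals $I'_j=[s'_j,s'_{j+1}]$ along which $\beta$ follows the lines $tu'_j\gamma$. Suppose that some $s'_j$ is at distance greater than $C_1D$ from all $s_i$, and let $s'_j\in I_i$. Then $(*)$ gives $tu'_{j-1}E=u_iE=tu'_jE$, a contradiction. Symmetrically, each $s_i$ is within $C_1D$ of some $s'_j$. Hence there is $\sigma$ with $|s'_j-s_{j+\sigma}|\le C_1D$ for all $j$. This gives the estimate for $\tau(p'_j)$. It also gives $l=k$, because $s'_{j+l}=s'_j+\|u\|$.

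By $(*)$, the element $e_j=u_{j+\sigma}^{-1}tu'_j$ lies in $E^+$. The equality $ut=tu'$ gives $e_{j+k}=e_j$. Finally, $e_{j+1}=(p_{j+\sigma}b_{j+\sigma})^{-1}e_jp'_jb'_j$ by the definition of $u_i$ and $u'_i$. \qed

\subsection{Hyperbolic groups}\label{groups}

For $H$, $S$ and $\delta$ as in Theorem~\ref{main}, let $\X$ be the Cayley graph with its metric divided by $\delta+1$. Put
 $$
\rho=\lceil(\varepsilon+1)(\delta+1)\rceil,\qquad K=(2\sharp S+1)^{\rho}.
 $$
Then $\sharp\mathcal B(\rho)\le K$ and $\log K=O(\kappa)$. The elements that move a given point of $\X$ by at most $\varepsilon$ move a nearest vertex by at most $\rho$ edges, so they lie in a conjugate of $\mathcal B(\rho)$. Thus the action is $K$-proper, and Theorem~\ref{bochi} gives the following.

\begin{lem}\label{escape}
If a finite set $\mathcal A\subseteq H$ cannot be conjugated into $\mathcal B(\rho)$, in particular if $\sharp\mathcal A>K$, then $\mathcal A\cup\mathcal A^2$ contains an element of norm at least $\varepsilon/2$. \qed
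\end{lem}

Suppose that $H$ is torsion-free and $g\ne1$. Lemma~\ref{escape}, applied to $\{1,g,\ldots,g^K\}$, shows that $\|g^{2K}\|\ge1$. The group $E(g)$ is cyclic and malnormal, and it is the centralizer of $g$.

\begin{lem}\label{cyclic}
Let $H$ be torsion-free. If $\langle\ba\rangle$ and $\langle\ba_*\rangle$ are abelian, and $a_i$ is conjugate to $a_{i*}$ for each $i$, then there is a uniform conjugator.
\end{lem}

\demo We may assume $a_1=a_{1*}\ne1$. Then both tuples lie in $E(a_1)$. This subgroup is abelian and malnormal, so conjugate elements in it are equal. \qed

\section{A special case of the main theorem}

Here we treat tuples in which one element has large norm. We work with an arbitrary $K$-acylindrical action of $G$.

\begin{prop}\label{core}
There is $L=K^{O(1)}$ with the following property. If $\ba,\ba_*\in G^n$, if $\|a_j\|\ge\varepsilon/2$ for some $j$, and if no word of length at most $L$ separates $\ba$ and $\ba_*$, then {\rm(i)--(iii)} of Theorem~\ref{main} hold in $G$. If $G$ is torsion-free and the action is $K$-proper, one can take $L=O(\log K)$.
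\end{prop}

\demo We shall apply the hypothesis only to words of length $K^{O(1)}$.

Among the words of length at most $2$, choose $v$ with $\lambda=\|\varphi(v)\|$ maximal. Then $\lambda=\mu(\varphi)=\mu(\psi)\ge\varepsilon/2$. Conjugating $\psi$, we may assume $\psi(v)=\varphi(v)$. Let $\gamma,E,E^+,\tau,Q,N,c$ be associated with this element, and put $g=\varphi(v)^N\in\langle c\rangle$.

Lemma~\ref{base} gives points on $\gamma$ for $\varphi$ and for $\psi$. After conjugating $\psi$ by a power of $\varphi(v)$, they are at distance $O(\lambda)$ from each other. So, for a suitable choice of $o=\gamma(0)$,
 \begin{equation}\label{disp}
d(o,\varphi(w)o)=O(|w|\lambda)\quad\text{and}\quad d(o,\psi(w)o)=O(|w|\lambda)\qquad(w\in F).
 \end{equation}
By Lemma~\ref{overlap}, $\ov(\gamma,b\gamma)\le\Delta\lambda$ for all $b\notin E$, where $\Delta=O(K)$; for a $K$-proper action, $\Delta=O(\log K)$.

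The elements centralizing $g$ form $E^+$, and those inverting $g$ form $E\setminus E^+$. A non-separating word is trivial under $\varphi$ if and only if it is trivial under $\psi$. Using the words $wv^Nw^{-1}v^{\pm N}$ we get, whenever $2|w|+4N\le L$,
 \begin{equation}\label{member}
\varphi(w)\in E^+\Longleftrightarrow\psi(w)\in E^+,\qquad \varphi(w)\in E\Longleftrightarrow\psi(w)\in E.
 \end{equation}

\medskip

\emph{Case 1: $\varphi(F)\subseteq E$.} By~(\ref{member}) for the generators, $\psi(F)\subseteq E$, and $\varphi^{-1}(E^+)=\psi^{-1}(E^+)$. Call this subgroup $F^+$; it has index at most $2$. Put $m=16K^6$.

Let $w\in F^+$ with $|w|\le m$. By~(\ref{disp}) there is $M=O(|w|)$ such that $\tau$ is positive on $g^M\varphi(w)$ and on $g^M\psi(w)$. These two elements are conjugate, because $v^{NM}w$ does not separate. Any conjugator fixes $g^-$ and $g^+$, so it lies in $E^+$ and commutes with $g$. Thus
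 \begin{equation}\label{inE}
\varphi(w)\text{ and }\psi(w)\text{ are conjugate in }E^+.
 \end{equation}
Since $F^+$ is generated by words of length at most $3$, it follows that $\tau\varphi=\tau\psi$ on $F^+$.

Now let $w\in F$ be arbitrary. The group $(E/\langle c^2\rangle)^2$ has order at most $m$. Hence there is a word $w_0$ with $|w_0|\le m$ such that $\varphi(w)=\varphi(w_0)c^{2i}$ and $\psi(w)=\psi(w_0)c^{2j}$ for some $i,j$. If $w\in F^+$, then $i=j$ because $\tau\varphi=\tau\psi$; as $c$ is central in $E^+$, (\ref{inE}) for $w_0$ implies (\ref{inE}) for $w$. If $w\notin F^+$, then $\varphi(w)=c^{-i}\varphi(w_0)c^i$ and $\psi(w)=c^{-j}\psi(w_0)c^j$, and these are conjugate because $w_0$ does not separate. This proves (i).

Statement (ii) is vacuous here. If $G$ is torsion-free, then $E$ is cyclic, and (\ref{inE}) for the generators gives $\varphi=\psi$.

\medskip

\emph{Case 2: $\varphi(x)\notin E$ for some generator $x$.} We first construct $Z$. Put $w_1=1$ and $w_2=x$. Given $w_1,\ldots,w_j$, let
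 $$
Z_j=\bigcap_{i\le j}\varphi(w_i)E^+\varphi(w_i)^{-1}.
 $$
For $j\ge2$ this is a subgroup of $Q$. If it is not normalized by $\varphi(F)$, then $Z_j\not\subseteq\varphi(yw_i)E^+\varphi(yw_i)^{-1}$ for some generator $y$ and some $i\le j$, and we put $w_{j+1}=yw_i$. The order of $Z_j$ is at least halved at each step. So the process stops with words $w_1,\ldots,w_s$, where $2\le s\le2+\log_2K$ and $|w_i|<s$, and with a finite group $Z=Z_s$ normalized by $\varphi(F)$.

By construction, the cosets $\varphi(w_i)E$ are pairwise distinct. Also, $Z$ is the centralizer of the elements $\varphi(h_i)$, where $h_i=w_iv^Nw_i^{-1}$. Put $m=2K^2$.

\medskip

\emph{Claim. For every word $w$ with $|w|\le m$ there is $t_w\in G$ such that $\psi(w)=t_w^{-1}\varphi(w)t_w$ and $\psi(h_i)=t_w^{-1}\varphi(h_i)t_w$ for $i=1,\ldots,s$.}

\medskip

If $\varphi(w_s^{-1}w)\notin E$, put $k=s$. Otherwise $\varphi(w)\notin E$, and we put $k=s+1$, $w_k=1$ and $h_k=v^N$. In both cases the words
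 $$
z_i=w_i^{-1}w_{i+1}\quad(1\le i<k),\qquad z_k=w_k^{-1}w
 $$
are sent outside $E$ by $\varphi$, and by~(\ref{member}) also by $\psi$. Consider the word
 $$
U=v^{2MN}z_1\,v^{MN}z_2\cdots v^{MN}z_k,
 $$
where $M$ is a large absolute multiple of $\Delta+m$. By~(\ref{disp}), both $\varphi(U)$ and $\psi(U)$ are $D$-reduced products, with $D=O((\Delta+m)\lambda)$. They are conjugate, so Lemma~\ref{nf}(c) applies. The first power is twice as long as the others, which forces $\sigma\equiv0\pmod k$. As $g$ is central in $E^+$, we obtain $e_i\in E^+$ with
 $$
\psi(z_i)=e_i^{-1}\varphi(z_i)e_{i+1},\qquad e_{k+1}=e_1.
 $$
The equations with $i<k$ say that the element $\varphi(w_i)e_i\psi(w_i)^{-1}$ is the same for all $i\le k$. Call it $t_w$; since $w_1=1$, it equals $e_1$. Because $e_i$ commutes with $g$, we have $t_w^{-1}\varphi(h_i)t_w=\psi(h_i)$. The equation with $i=k$ reads $\psi(w)=t_w^{-1}\varphi(w)t_w$. This proves the claim.

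\medskip

Conjugate $\psi$ once more, so that $\psi(h_i)=\varphi(h_i)$ for all $i$. Then all $t_w$ belong to $Z$. Taking for $w$ the generators, we get $\psi(x_i)\in\varphi(x_i)Z$. This proves (ii), and (iii) follows.

It remains to prove (i). Since $\varphi(F)$ normalizes $Z$, we have $\psi(w)\in\varphi(w)Z$ for all $w\in F$. So $F$ acts on the set $Z$ in two ways:
 $$
t\mapsto\varphi(w)t\psi(w)^{-1}\qquad\text{and}\qquad t\mapsto\varphi(w)t\varphi(w)^{-1}.
 $$
Let $R_1(w)$ and $R_2(w)$ be the corresponding permutation matrices; their traces count fixed points. The fixed points of the first map are the elements of $Z$ conjugating $\varphi(w)$ to $\psi(w)$. If there are any, they form a coset of the fixed subgroup of the second map. Hence $\varphi(w)$ and $\psi(w)$ are conjugate by an element of $Z$ if and only if
 \begin{equation}\label{trace}
\operatorname{tr}R_1(w)=\operatorname{tr}R_2(w).
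 \end{equation}
By the claim, (\ref{trace}) holds for $|w|\le m$. Let $V_j$ be the linear span of the pairs $(R_1(w),R_2(w))$ with $|w|\le j$. These spaces increase with $j$, have dimension at most $2K^2=m$, and remain constant as soon as two consecutive ones coincide. So $V_m$ contains all such pairs. Equation~(\ref{trace}) is linear, hence it holds for every $w$, and (i) follows.

\medskip

Finally, suppose that $G$ is torsion-free. Then $N=1$. In Case~1 we need only $|w|=1$. In Case~2 we have $s=2$ and $Z=1$, and we need the claim only with $m=1$. All the words used then have length $O(\Delta)$, which gives the last assertion. \qed

\section{The main theorem for arbitrary tuples}

We reduce to Proposition~\ref{core} by enlarging the tuples. Suppose that some word of length at most $\ell$ in $\ba$ has norm at least $\varepsilon/2$. Replace $\ba$ and $\ba_*$ by the lists of values of all words of length at most $\ell$. The new tuples contain the old ones and generate the same subgroups. Since $L$ does not depend on $n$, we obtain:
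\begin{itemize}
\item[$(**)$] if no word of length at most $L\ell$ separates $\ba$ and $\ba_*$, then (i)--(iii) hold.
\end{itemize}
Below, $\mathcal A=\{1,a_1^{\pm1},\ldots,a_n^{\pm1}\}$.

\medskip

\emph{Proof of Theorem~\ref{main}.} Let $K=2^{O(\kappa)}$ be as in Subsection~\ref{groups}. If $\sharp A>K$, then $\sharp\mathcal A^K>K$, because the sets $\mathcal A^j$ grow strictly until they exhaust $A$. By Lemma~\ref{escape}, $(**)$ applies with $\ell=2K$, and $L\ell=2^{O(\kappa)}$.

If $\sharp A\le K$, then $\ker\varphi$ has a Schreier transversal consisting of words of length less than $K$, and it is generated by words of length at most $2K$. These do not separate, so $\ker\varphi\subseteq\ker\psi$. Thus every word has the same values under $\varphi$ and $\psi$ as some word of the transversal, and (i) follows. Statement (ii) is vacuous, and in the torsion-free case both tuples are trivial. \qed

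\emph{Proof of Theorem~\ref{acyl}.} For an acylindrical action, the norms of loxodromic elements are bounded below by a positive constant~\cite[Lemma 2.2]{Bow}. So a bounded power of the given word has norm at least $\varepsilon/2$, and $(**)$ applies. \qed

\emph{Proof of Theorem~\ref{tf}.} If $\mathcal A^\ell$ cannot be conjugated into $\mathcal B(\rho)$, then Lemma~\ref{escape} and $(**)$, with $L=O(\log K)=O(\kappa)$, show that words of length $O(\ell\kappa)$ suffice. This proves (a).

For (c), let $\ba$ list the generators in $S$, and let $\ba_*$ list their images. We may assume that $H$ is infinite. Then $\mathcal A^{\rho+1}=\mathcal B(\rho+1)$ has more elements than $\mathcal B(\rho)$, so we can take $\ell=\rho+1$.

For (b), if $A$ is cyclic, then the generators and their commutators suffice, by Lemma~\ref{cyclic}. Otherwise $A$ is not virtually nilpotent. By the main theorem of Y.~Shalom and T.~Tao~\cite{ShT}, for each $d$ there is $R_d$ such that, in any finitely generated group which is not virtually nilpotent, balls of radius $R\ge R_d$ have more than $R^d$ elements. So we can take $\ell=\lceil\max\{R_d,K^{1/d}\}\rceil$, for any $d$. This gives the bound $2^{o(\kappa)}$. \qed

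\section{The least number of words}

In this section $H$ is a torsion-free hyperbolic group, $n\ge2$, and $K$ is as in Subsection~\ref{groups}. All the words and constants that we choose depend only on $n$ and $K$.

In Section~3 the dominant word was chosen after $\varphi$ was given. We now need one word which is dominant for all non-cyclic $\varphi$. Fix an integer $M_0\gg K$ and put
 $$
J(g,u)=g^{M_0}u^{M_0}g^{M_0}u^{-M_0}.
 $$

\begin{lem}\label{J}
Let $g,u\in H$ and $\|g\|\ge1$. Then $\|J(g,u)\|\ge\|g\|$. If $u\notin E(g)$, then also $\|J(g,u)\|\ge\|u\|$.
\end{lem}

\demo If $u\in E(g)$, then $J(g,u)=g^{2M_0}$. Otherwise $u^{M_0}\notin E(g)$. Let $\alpha$ be an axis of $g$. By Lemma~\ref{overlap}(a) and (P4),
 $$
\|J(g,u)\|\ge2M_0\|g\|+2d(\alpha,u^{M_0}\alpha)-O(K\|g\|)\ge\|g\|+d(\alpha,u^{M_0}\alpha).
 $$
It remains to consider the case $\|u\|>\|g\|$. Then the projection of $\alpha$ to an axis of $u$ has diameter $O(K\|u\|)$, and the projection of $u^{M_0}\alpha$ is obtained from it by a shift of $M_0\|u\|$, up to $O(1)$. By (P2), $d(\alpha,u^{M_0}\alpha)\ge\|u\|$. \qed

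\begin{prop}\label{dominant}
There is a word $v\in[F,F]$ which is dominant for every non-cyclic $\varphi\colon F\to H$.
\end{prop}

\demo Let $u_1,\ldots,u_m$ be the concatenation of the blocks
 $$
u,\ x_1ux_1^{-1},\ \ldots,\ x_nux_n^{-1},
 $$
where $u$ runs over the words of length at most $2$. For $f\in[F,F]$ define
 $$
f^{(0)}=f^{2K},\qquad f^{(j)}=J(f^{(j-1)},u_j),\qquad \widehat f=f^{(m)}.
 $$
The word $\widehat f$ lies in the normal closure of $f$. So $\widehat f\in[F,F]$, and $\varphi(f)=1$ implies $\varphi(\widehat f)=1$.

Let $\varphi$ be non-cyclic and $\varphi(f)\neq1$. We show that $\widehat f$ is dominant. By Lemma~\ref{J}, the norms $\|\varphi(f^{(j)})\|$ are at least $1$ and do not decrease. Consider a block for which $\|\varphi(u)\|$ is maximal. Suppose that $\varphi(u_j)\in E(\varphi(f^{(j-1)}))$ at every step of this block. Then the group $E(\varphi(f^{(j)}))$ does not change along the block, and it contains $\varphi(u)\ne1$ and all $a_i\varphi(u)a_i^{-1}$. By malnormality it contains all $a_i$, a contradiction. So the second assertion of Lemma~\ref{J} applies at some step, and $\|\varphi(\widehat f)\|\ge\mu(\varphi)$.

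Now let $f_1,\ldots,f_r$ be the commutators $[x_i,x_j]$, $i<j$. Put $v_0=1$ and $v_j=v_{j-1}(\widehat f_j)^{N_j}$. We choose $N_j$ inductively so that $v_j$ is dominant for every non-cyclic $\varphi$ which is nontrivial on one of $f_1,\ldots,f_j$. Then $v=v_r$ is as required.

If $\varphi(f_j)=1$, then $\varphi(v_j)=\varphi(v_{j-1})$ and there is nothing to do. Otherwise put $g=\varphi(\widehat f_j)$, $b=\varphi(v_{j-1})$ and $\lambda=\|g\|\ge\mu(\varphi)$. By Lemma~\ref{base}, $b$ moves a point of an axis of $g$ by at most $B\lambda$, where $B\gg K$ depends neither on $\varphi$ nor on $N_j$. Take $N_j\gg B$. Then $\|bg^{N_j}\|=N_j\lambda+O(B\lambda)\ge\lambda$. Indeed, this is clear if $b\in E(g)$; otherwise $g^{N_j}b$ is $B\lambda$-reduced and Lemma~\ref{nf}(a) applies. \qed

We fix such a word $v$.

\begin{lem}\label{z}
There is $z\in[F,F]$ such that $\varphi(zy)\notin E(\varphi(v))$ for every non-cyclic $\varphi$ and every word $y$ with $|y|\le n+1$.
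\end{lem}

\demo Put $z=v^{M'}\prod_{i=1}^n(x_iv^{M'}x_i^{-1}v^{M'})$. Let $g=\varphi(v)$ and $E=E(g)$. The elements $a_i$ that lie in $E$ commute with $g$ and cancel, so
 $$
\varphi(z)=g^{m_0}\,(a_{i_1}g^{M'}a_{i_1}^{-1}g^{m_1})\cdots(a_{i_r}g^{M'}a_{i_r}^{-1}g^{m_r}),
 $$
where $r\ge1$, all $a_{i_j}\notin E$, and all $m_j\ge M'$. By Lemmas~\ref{base} and~\ref{overlap}(a), we can choose $M'$ independently of $\varphi$ so that $g^{m_r}\varphi(z)g^{-m_r}$ is a reduced product, and so is $\varphi(z)\varphi(y)$ whenever $\varphi(y)\notin E$. By Lemma~\ref{nf}(b), these products are not in $E$. This covers both $\varphi(y)\in E$ and $\varphi(y)\notin E$. \qed

Let $|y|\le n+1$ and $k=2n+4$. Let $z_1,\ldots,z_k$ be the sequence
 $$
z,\ z,\ z,\ zx_1,\ z,\ zx_2,\ z,\ \ldots,\ zx_n,\ z,\ zy.
 $$
Given $M\ge1$, put $M_1=10M$, $M_3=2M$, and $M_i=M$ for all other $i$. Define
 $$
W_{y,M}=v^{M_1}z_1\,v^{M_2}z_2\cdots v^{M_k}z_k.
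 $$
By Lemmas~\ref{base}, \ref{overlap}(a) and~\ref{z}, there is $B\gg K$ such that, for all $M\gg B$ and all non-cyclic $\varphi$, the product $\varphi(W_{y,M})$ is $B\|\varphi(v)\|$-reduced with respect to an axis of $\varphi(v)$.

\begin{prop}\label{one}
Let $M\gg B$. If $\varphi$ and $\psi$ are non-cyclic and $W=W_{y,M}$ does not separate $\ba$ and $\ba_*$, then there is a uniform conjugator.
\end{prop}

\demo Let $g=\varphi(v)$ and $g_*=\psi(v)$ have norms $\lambda,\lambda_*$ and axes $\gamma,\gamma_*$. By Lemma~\ref{nf}(a),
 $$
\lambda\sum_iM_i+O(kB\lambda)=\|\varphi(W)\|=\|\psi(W)\|=\lambda_*\sum_iM_i+O(kB\lambda_*).
 $$
Since $\sum_iM_i\ge kM$, this gives $\lambda/2\le\lambda_*\le2\lambda$.

Conjugate $\psi$ so that $\psi(W)=\varphi(W)$. Lemma~\ref{nf}(a) gives two divisions of the axis of this element into segments of length at least $M\lambda/4$. Some segment of the first division shares a part of length $M\lambda/8$ with a segment of the second. Hence a translate of $\gamma$ and a translate of $\gamma_*$ run in the same direction with overlap at least $M\lambda/8-O(B\lambda)\gg K\lambda$. By Lemma~\ref{overlap}(a), after conjugating $\psi$ again we have $g_*\in E=E(g)$ and $\tau(g_*)=\lambda_*$. A further conjugation by a power of $g$ brings the base points for $\varphi$ and $\psi$ within $O(\lambda)$ of each other.

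Now $\varphi(W)$ and $\psi(W)$ are conjugate $D$-reduced products with respect to the same line $\gamma$, with $D=O(B\lambda)$. In Lemma~\ref{nf}(c) we must have $\sigma\equiv0\pmod k$, because $M_1\lambda_*\ge5M\lambda$, whereas $M_i\lambda\le2M\lambda$ for $i\neq1$. Put $f=g_*^{-1}g$. Since $E$ is abelian, there are $e_i\in E$ with
 \begin{equation}\label{final}
\psi(z_i)=f^{M_i}e_i^{-1}\varphi(z_i)e_{i+1}\qquad(1\le i\le k).
 \end{equation}

As $E$ is malnormal and $\varphi(z)\notin E$, a product $e'\varphi(z)e''$ with $e',e''\in E$ determines $e'$ and $e''$. Comparing~(\ref{final}) for $i=1,2,3$, we get $e_2=e_3$ and $f^Me_2^{-1}=f^{2M}e_3^{-1}$. Therefore $f=1$ and $\psi(z)=e^{-1}\varphi(z)e$, where $e=e_2$. By the same uniqueness, $e_i=e_{i+1}=e$ whenever $z_i=z$. Each term $zx_j$ of the sequence stands between two terms $z$, so $\psi(zx_j)=e^{-1}\varphi(zx_j)e$. Hence $a_{j*}=e^{-1}a_je$ for all $j$. \qed

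\emph{Proof of Theorem~\ref{words}.} Let $y_0=(x_1\cdots x_n)^{-1}$, fix $M\gg B$, and put
 $$
W_0=W_{y_0,M},\qquad W_1=W_{y_0x_1,M},\qquad W_2=W_{y_0x_2,2M},\qquad W_i=x_i\quad(i\ge3).
 $$
Then $W_0\in[F,F]$, and $W_i\in x_i[F,F]$ for $i\ge1$.

(a) If $\varphi$ is cyclic, then $\varphi(W_0)=1$. If it is not, then $\varphi(W_0)$ is loxodromic. In the latter case, if $W_0$ does not separate, then $\psi$ is not cyclic either, and Proposition~\ref{one} applies.

(b) Suppose that none of $W_1,\ldots,W_n$ separates. If $\varphi$ and $\psi$ are both non-cyclic, apply Proposition~\ref{one} to $W_1$. If both are cyclic, then $W_i$ takes the values $a_i$ and $a_{i*}$, and Lemma~\ref{cyclic} applies.

Suppose, finally, that exactly one of them is cyclic, say $\psi$. Then the loxodromic elements $\varphi(W_1)$ and $\varphi(W_2)$ have commuting conjugates. So their axes are translates of each other, up to orientation and an error $O(1)$. Let $\lambda=\|\varphi(v)\|$. By Lemma~\ref{nf}(b), the largest overlaps of these two axes with translates of the axis of $\varphi(v)$ are $10M\lambda+O(B\lambda)$ and $20M\lambda+O(B\lambda)$. This is a contradiction.

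For the last assertion, take fewer than $n$ words. Some nonzero vector $(p_1,\ldots,p_n)\in\Z^n$ is orthogonal to all their vectors of exponent sums. For $g\neq1$, none of these words separates $(g^{p_1},\ldots,g^{p_n})$ from $(1,\ldots,1)$. \qed

\section{Lower bounds}

\emph{Proof of Theorem~\ref{lower}(a).} By~\cite{BKL}, every non-abelian finite simple group $H$ has a set $T$ of at most $7$ generators for which its diameter is $O(\log\sharp H)$. Take $H=\mathrm{PSL}_3(p)$, with $p$ prime. Let $j=\lfloor\log_{15}s\rfloor$, and let $S$ be the ball of radius $j$ with respect to $T$. Then $\sharp S\le s$, and the Cayley graph over $S$ has diameter $O(1+\log p/\log s)$. By Bertrand's postulate, for large $\delta$ and $s$ we can choose $p\ge s^{c_1\delta}$, with an absolute constant $c_1>0$, so that this diameter is at most $\delta$. The graph is then $\delta$-hyperbolic.

Let $e(t)$ be the elementary matrix with entry $t$ in position $(1,2)$. All $e(t)$ with $t\not\equiv0\pmod p$ are conjugate, by means of the matrices $\operatorname{diag}(t,1,t^{-1})$. Put $L=\lfloor\sqrt p/2\rfloor$ and
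 $$
\ba=(e(1),e(L+1)),\qquad \ba_*=(e(1),e(L+2)).
 $$
A word of length at most $L$ with exponent sums $(i_1,i_2)$ takes the values $e(i_1+i_2(L+1))$ and $e(i_1+i_2(L+2))$. Unless $i_1=i_2=0$, both arguments are nonzero integers of absolute value less than $p$. So this word does not separate. On the other hand, $x_1^{L+1}x_2^{-1}$ is trivial on $\ba$ and nontrivial on $\ba_*$. \qed

The same pairs work in $H*\Z$, so the example can be made non-elementary.

\medskip

\emph{Proof of Theorem~\ref{lower}(b).} Fix $L\ge1$, and let $R$ and $R_*$ be two roses with petals labeled $x_1,x_2$. Choose representatives, up to cyclic permutation and inversion, of the nonempty cyclically reduced words of length at most $L$ which are not proper powers. For each representative $w$, take a cylinder of circumference $|w|$ and height $L$, tiled by unit squares. Attach one of its ends along $w$ in $R$, and the other along $w$ in $R_*$. All links in the resulting square complex are simple bipartite graphs. So its universal cover $Y$ is CAT(0), and its fundamental group $H$ is torsion-free.

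Let $\ba$ and $\ba_*$ be the bases of $\pi_1R$ and $\pi_1R_*$ given by the petals. By construction, no word of length at most $L$ separates them. The non-cyclic groups $\pi_1R$ and $\pi_1R_*$ fix vertices in different orbits of the Bass--Serre tree, whose edge stabilizers are cyclic. So they are not conjugate, and there is no uniform conjugator.

The complex $Y$ consists of trees covering the roses, and of strips of height $L$. Two distinct strips meeting the same tree are attached along distinct lines whose labels have periods at most $L$. By the Fine--Wilf periodicity lemma, these lines share a segment of length less than $2L$. An isometrically embedded $3L\times3L$ grid in $Y^{(1)}$ would have an interior line lying in a tree, with two different strips attached along it. So there is no such grid. The graph $Y^{(1)}$ is median, and a median graph without isometric $m\times m$ grids is $O(m)$-hyperbolic~\cite{CDEHV}. Hence $Y^{(1)}$ is $O(L)$-hyperbolic.

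Let $o$ be a lift of the vertex of $R$, and let $S$ be the set of elements of $H$ moving $o$ by at most $3L$. Every vertex of $Y$ is within distance $L$ of $Ho$. Therefore $S$ generates $H$, and the Cayley graph over $S$ is quasi-isometric, with absolute constants, to $Y^{(1)}$ with its metric divided by $L$. So this Cayley graph is $\delta_0$-hyperbolic for an absolute constant $\delta_0$.

It remains to estimate $\sharp S$. A geodesic edge path crosses each hyperplane at most once, so it cannot leave a strip on the side from which it entered. Thus a geodesic of length at most $3L$ starting at $o$ enters at most three strips. There are $2^{O(L)}$ choices for an edge entering a strip, and at most $4$ choices for any other edge. Hence $\sharp S\le2^{O(L)}$, and we can take $L$ proportional to $\log s$. \qed

\end{document}
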